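# Moving a fixed twistor line: a short proof of Honda's theorem on Moishezon twistor spaces with prescribed quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda showed that each of the compact minitwistor spaces he attached to Joyce metrics is also the quotient of a non-toric Moishezon twistor space with a $\mathbf C^*$-action. We give a short proof. We move one pointwise fixed twistor line and reglue along the orbits of the action. The only obstruction lies in $H^2(\mathcal O)=0$. Invariant functions survive the regluing, so the quotient is unchanged by construction.

## 1. The theorems

A Joyce metric [J2] on $M=n\mathbf{CP}^2$, together with a circle in its torus that fixes a sphere, is described by two sets of data:

- real numbers $\lambda_1<\dots<\lambda_{n+2}$;
- vectors $\rho_1=(1,0),\rho_2,\dots,\rho_{n+3}=(-1,0)$ in $\mathbf Z^2$ with $\det(\rho_j,\rho_{j+1})=1$, whose second coordinates $k_j$ are positive for $2\le j\le n+2$.

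In particular $k_2=k_{n+2}=1$. Let $\pi:Z\to M$ be the twistor space, $\sigma$ its real structure, and $F=K_Z^{-1/2}$. The group $G=(\mathbf C^*)^2$ acts on $Z$. The chosen circle complexifies to the subgroup $G_1\cong\mathbf C^*$ determined by $\rho_1$, and $X$ denotes its generating vector field. Put
$$d_j=k_{j+1}-k_j,\qquad m=\tfrac12\sum_{j=1}^{n+2}|d_j|.$$
Let $\mathcal T\subset\mathbf{CP}^{m+2}$ be the closure of
$$\Big\{(1:\lambda:\dots:\lambda^m:\zeta_+:\zeta_-)\ :\ \zeta_+\zeta_-=\prod_j(\lambda-\lambda_j)^{|d_j|}\Big\}.$$

This is Honda's *minitwistor space*, the image of $Z$ under $|mF|^{G_1}$, as we reprove in Lemma 3. Honda defines $m$ as the number of steps in a procedure that reduces $(k_j)$ to zero. Each step lowers $\sum|d_j|$ by $2$, so the two definitions agree.

**Theorem 1.** *Suppose that $n\ge3$ and that $d_j=0$ for some $j$. Then $Z$ has a $G_1$-equivariant deformation $(Z_t)$ such that, for small real $t\ne0$, $Z_t$ is a twistor space over $n\mathbf{CP}^2$ with the following properties.*

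*(a) The identity component of $\operatorname{Aut}(Z_t)$ is $\mathbf C^*$. In particular $Z_t$ has no effective $G$-action and is not the twistor space of a Joyce metric.*

*(b) The system $|mF|^{G_1}$ on $Z_t$ has dimension $m+2$ and maps $Z_t$ onto $\mathcal T$.*

*(c) The general fibre of this map is the closure of an orbit, and $Z_t$ is bimeromorphic to a conic bundle over $\mathcal T$. In particular $Z_t$ is Moishezon.*

**Theorem 2.** *Let $\mathcal T$ be the minitwistor space of any pair $(Z,G_1)$ as above, with $n\ge2$. For every $n'>n$ there is a twistor space over $n'\mathbf{CP}^2$ with a $\mathbf C^*$-action satisfying (a)–(c) for this $\mathcal T$.*

### Previous results

These statements contain Honda's main theorems [H1, Theorems 4.2 and 4.3]. The case $m=1$ goes back to LeBrun [L]. In Theorem 1, Honda assumes that $G_1$ is not semi-free and that an integer $n+r-s$ is positive. In our notation this says that some $k_i>1$, and that $k_3=1$ or $k_{n+1}=1$. It implies our hypothesis. The later papers [H2, H3] rely on [H1], and I know of no other proof.

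Honda's proof has four stages.

1. He deforms a toric surface $S\in|F|$ by blowing down and up.
2. He extends this deformation to $Z$, using an equivariant form of Horikawa's costability theorem and a vanishing lemma of Campana.
3. He rebuilds the linear system on the new space, using Kreussler's existence theorem for divisors of degree one. This recovers $\mathcal T$ up to a possible change of the $\lambda_j$.
4. He obtains the conic bundle model through an explicit partial elimination of the base locus.

### What is new

The first three stages are replaced by one elementary gluing lemma (Lemma 5), in which the only equation to be solved is linear. In the fourth, the only explicit blow-up we need is along a single curve. The proof also gives a little more: the $\lambda_j$ stay exactly fixed, any vanishing $d_j$ suffices, and all holomorphic vector fields are determined. Honda's further description of the discriminant curves is not needed and is not reproved here.

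The guiding picture is LeBrun's [L]: one moves a monopole point in a fixed Einstein–Weyl quotient [JT]. The local model $xy=f$ comes from [Hi1, L]. Regluing along orbits is familiar from Joyce's twisting construction [J1] and from deformations of foliations [GN]. The divisors $D_\pm$ below, and the idea of deducing Theorem 2 by inserting vectors, are Honda's.

## 2. The toric twistor space

Besides textbook complex geometry, we quote two groups of facts. Both predate [H1].

**Twistor spaces over $n\mathbf{CP}^2$** [AHS, Hi2, ES, DF].

- We have $H^1(\mathcal O)=H^2(\mathcal O)=0$. In particular line bundles are determined by $c_1$.
- A class in $H^2(Z,\mathbf Z)$ of degree zero on twistor lines is pulled back from $M$. The bundle $F$ has degree $2$.
- The twistor lines are real members of a holomorphic family of curves whose parameter space complexifies $M$.
- A small deformation of $(Z,\sigma)$ is again a twistor space over $M$.

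**Fujiki's description** [F], summarized in [H2, §2]. The space $H^0(Z,F)^G$ has a real basis $u,v$ with the following properties.

- The smooth members of this pencil are toric surfaces whose fan has rays $\pm\rho_1,\dots,\pm\rho_{n+2}$. Their common toric boundary $C=\sum_{i=1}^{n+2}(C_i+\overline C_i)$ is the base locus. We write $C_{n+3}=\overline C_1$ and $S=\{v=0\}$.
- The singular members are $\{u=\lambda_jv\}=S_j^++S_j^-$ for $1\le j\le n+2$. That these parameters are Joyce's is [F, Theorem 9.1].
- The $S_j^\pm$ are conjugate smooth toric surfaces. They meet in the twistor line $L_j$ through $C_j\cap C_{j+1}$, and
$$S_j^+|_S=C_{j+1}+\dots+C_{n+2}+\overline C_1+\dots+\overline C_j.\tag{1}$$

Vector fields act naturally on $K^{-1}$, and hence on $F$. Since $\sigma$ is antiholomorphic and commutes with $U(1)\subset G_1$, it reverses weights. In particular, a section of $F$ whose divisor is real and invariant is itself invariant. We write $\lambda=u/v$.

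**Lemma 3.** *There are $z_\pm\in H^0(Z,mF)^{G_1}$ with $z_+z_-=\prod(u-\lambda_jv)^{|d_j|}$ such that $u,v,z_+,z_-$ generate $\bigoplus_kH^0(Z,kF)^{G_1}$. The $m+3$ sections $u^iv^{m-i},z_\pm$ form a basis in degree $m$. They define a meromorphic map $\Phi$ of $Z$ onto $\mathcal T$ whose general fibre is the closure of one orbit.*

*Proof.* Let $\chi=(0,1)$ be the character of $G$ with kernel $G_1$, and let $D=\sum d_jS_j^+$. By (1) and telescoping,
$$D|_S=\sum k_i(C_i-\overline C_i)=\operatorname{div}\chi .$$
As $\sum d_j=0$, we have $c_1(D)=\pi^*\alpha$ for some $\alpha$. The class $\alpha$ pulls back to zero under the degree two map $S\to M$, so $\alpha=0$. Thus $D$ is principal, and
$$D_\pm=\sum_{d_j>0}d_jS_j^\pm+\sum_{d_j<0}|d_j|S_j^\mp\ \sim\ \pm D+mF$$
are the divisors of sections $z_\pm$ of $mF$. After scaling, they satisfy the stated relation. They are $G$-eigenvectors, and restricting $z_\pm/u^m$ to $S$ shows that their weights are $\chi^{\pm1}$.

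A $G_1$-invariant section is a sum of $G$-eigenvectors $s$ with weights $\chi^{\pm a}$, $a\ge0$. The quotient $s/z_\pm^a$ is $G$-invariant. Since $G$ has a dense orbit in each smooth member of the pencil, this quotient is a homogeneous rational function of $u,v$. It is a polynomial, because $D_\pm$ contains no whole member of the pencil. This gives the generators and the basis.

On the open $G$-orbit of a general member, $z_+/v^m$ is a nonzero multiple of $\chi$. Its level sets there are the $G_1$-orbits, which proves the last assertion. ∎

**Lemma 4.** *The curve $C_1$ is pointwise fixed by $G_1$, with normal weights $(1,1)$. If $n\ge2$ and $d_j=0$, then $L_j$ is pointwise fixed with normal weights $(1,-1)$, and $H^0(N_{C_1/Z})=0$.*

*Proof.* Let $p=C_i\cap C_{i+1}$. Since $\rho_1=k_{i+1}\rho_i-k_i\rho_{i+1}$, the weights on $T_pS$ are $k_{i+1}$ and $-k_i$. The line $L_i$ meets $S$ at $p$ and $\sigma p$, transversally because $S\cdot L_i=2$. So $dv$ identifies $T_pL_i$ equivariantly with $F_p$. As $2F=K^{-1}$, the weight $c$ on this line satisfies $2c=k_{i+1}-k_i+c$, that is, $c=d_i$.

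Now take $i=1$ and $i=j$. If $d_j=0$, then $k_j=k_{j+1}=1$, because these integers are coprime. This proves the statements about weights.

Let $l$ be the self-intersection of $C_1$ in $S$, so that $\rho_2-\rho_{n+2}=-l\rho_1$. At least three of the vectors $\rho_2,\rho_j,\rho_{j+1},\rho_{n+2}$ are distinct, and they lie in this order on the line $k=1$. Hence $l\le-2$.

Adjunction gives $F\cdot C_1=l+2$ and $\deg N_{C_1/Z}=2l+2$. The curve $C_1$ is an end of the chain $S\cap S_1^-$, so its self-intersection in $S_1^-$ is $F\cdot C_1-1=l+1$. Thus $N_{C_1/Z}$ is an extension of $\mathcal O(l+1)$ by $\mathcal O(l+1)$, and has no sections. ∎

## 3. Moving a fixed curve

In this section $Z$ is any compact complex threefold with $H^2(Z,\mathcal O)=0$. It carries a $\mathbf C^*$-action with generator $X$, and an antiholomorphic involution $\sigma$ commuting with $U(1)$. Let $L$ be a connected, pointwise fixed curve with normal weights $(1,-1)$. Let $(L_t)$ be a holomorphic family of curves with $L_0=L$ and $\sigma L_t=L_{\bar t}$.

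Near $L$ the quotient map has the form $(w,x,y)\mapsto(w,xy)$. We shall replace it by $(w,\,xy+a(w,t))$, so that its singular fibres lie over the image of $L_t$.

We work with germs along $t=0$. A function or map "on $V\subset Z$" is defined on a neighbourhood of $V\times\{0\}$ in $Z\times\mathbf C$, and $\Delta$ denotes a sufficiently small disc. Let $\mathcal A$ be the sheaf on $Z$ of such holomorphic functions that are killed by $X$. For $h\in\mathcal A(V)$, define the *slide*
$$e_h(p,t)=\big(e^{t\,h(p,t)}\cdot p,\ t\big).$$
Slides are equivariant, and they preserve every invariant function and divisor. They satisfy $e_he_{h'}=e_{h+h'}$.

**Lemma 5.** *Let $N$ be a neighbourhood of $L$. There is a deformation $(Z_t)_{t\in\Delta}$ of $Z$ to which the action and $\sigma$ extend, with the following property. Let $S$ be a real invariant divisor not containing $L$, and let $g$ be an invariant meromorphic function with poles bounded by $kS$. Then they extend to a real family of invariant divisors $S_t$ and a family of invariant functions $g_t$ with poles bounded by $kS_t$. Moreover:*

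*(i) Outside $N$, the family is glued from products $V\times\Delta$ by slides. In these charts $S_t=S$ and $g_t=g$.*

*(ii) $Z_t$ has a pointwise fixed curve $L_t'$, and in suitable local parameters $g_t|_{L'_t}=g|_{L_t}$.*

*Proof.* **Step 1: local models.** Linearizing the circle action, cover $L$ by finitely many polydiscs $V_\alpha\Subset N$ with coordinates $(w_\alpha,x_\alpha,y_\alpha)$ in which $X=x\partial_x-y\partial_y$. We omit the index when possible. In $V_\alpha$, the curve $L_t$ is a graph $x=\xi(w,t)$, $y=\eta(w,t)$. Put
$$a_\alpha=\xi\eta,\qquad f_\alpha=xy-a_\alpha(w,t).$$

Every germ of $\mathcal A$ in $V_\alpha$ is uniquely of the form $H(w,xy,t)$. On $L$ this follows from power series. Off $L$ it holds because $(w,xy)$ is a submersion whose fibres are tangent to $X$. Since $a_\alpha(w,0)=0$, the rule
$$\theta_\alpha:\ H(w,xy,t)\longmapsto H(w,\,xy+a_\alpha(w,t),\,t)$$
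defines an automorphism of $\mathcal A|_{V_\alpha}$. It satisfies
$$\theta_\alpha f_\alpha=x_\alpha y_\alpha,\qquad(\theta_\alpha h)(w,0,0,t)=h(w,\xi,\eta,t).\tag{2}$$

The function $f_\alpha$ vanishes on $L_t$. By (2), $\theta_\beta f_\alpha$ vanishes on $L$ for all $t$. As it lies in $\mathcal A$, it is divisible by $x_\alpha y_\alpha$ near $L$. Shrink the polydiscs to relatively compact ones, so that this divisibility holds on all of $V_\alpha\cap V_\beta$.

Complete the polydiscs to a cover of $Z$ by $U(1)$-invariant open sets $V_\beta$ disjoint from $L$. Take these so small that, on each overlap with a polydisc $V_\alpha$, one of $x_\alpha,y_\alpha$ has no zero. For these sets put $\theta_\beta=\mathrm{id}$. We make all choices, here and below, in pairs $\alpha,\bar\alpha$ conjugate under $\sigma$.

**Step 2: gluing maps.** On each $V_\alpha\cap V_\beta$ we define an equivariant map $\varphi_{\alpha\beta}$ that preserves $t$, is the identity at $t=0$, and satisfies
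$$\varphi_{\alpha\beta}^*\,\theta_\alpha=\theta_\beta.\tag{3}$$
If $V_\alpha$ is a polydisc, let $\varphi_{\alpha\beta}^*(w_\alpha,x_\alpha,y_\alpha)$ be
$$\big(\theta_\beta w_\alpha,\ x_\alpha,\ \theta_\beta f_\alpha/x_\alpha\big)\quad\text{or}\quad\big(\theta_\beta w_\alpha,\ \theta_\beta f_\alpha/y_\alpha,\ y_\alpha\big).$$
By Step 1, one of these is holomorphic on the whole overlap, and we choose it. Then (3) holds on $w_\alpha$, $f_\alpha$ and $t$. Hence it holds on all of $\mathcal A$, whose germs are functions of these three. If only $V_\beta$ is a polydisc, put $\varphi_{\alpha\beta}=\varphi_{\beta\alpha}^{-1}$. If neither is, take the identity.

Inside a polydisc, two maps with these properties differ by a slide. Indeed, their quotient fixes $w$ and $xy$ and is the identity at $t=0$. It therefore sends $(x,y)$ to $(\varepsilon x,\varepsilon^{-1}y)$ for a unit $\varepsilon$. By equivariance $\varepsilon\in\mathcal A$, and $\varepsilon=1$ at $t=0$. So $\varepsilon=e^{th}$ with $h\in\mathcal A$.

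**Step 3: the cocycle condition.** Write $e^\alpha_h=e_{\theta_\alpha h}$. Equivariance and (3) give $\varphi_{\alpha\beta}\,e_h^\beta=e_h^\alpha\,\varphi_{\alpha\beta}$. By Step 2, there are unique sections $c_{\alpha\beta\gamma}$ of $\mathcal A$ on the triple overlaps with
$$\varphi_{\alpha\beta}\,\varphi_{\beta\gamma}=e^\alpha_{c_{\alpha\beta\gamma}}\,\varphi_{\alpha\gamma}.$$
Associativity gives $c_{\alpha\beta\gamma}+c_{\alpha\gamma\delta}=c_{\beta\gamma\delta}+c_{\alpha\beta\delta}$. So $c$ is an additive Čech cocycle.

A $U(1)$-orbit is a point or a totally real circle, so it has arbitrarily small invariant Stein neighbourhoods. Replace the cover by a finite refinement by such sets, each relatively compact in one of the old sets. Then $c$ is a cocycle of holomorphic functions for the Stein cover $(V_\alpha\times\Delta)$ of $Z\times\Delta$.

Since $H^2(Z,\mathcal O)=0$, also $H^2(Z\times\Delta,\mathcal O)=0$. By Leray's theorem,
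$$c_{\alpha\beta\gamma}=b_{\alpha\beta}+b_{\beta\gamma}-b_{\alpha\gamma}$$
for some holomorphic $b$. After averaging over $U(1)$, we may assume $b_{\alpha\beta}\in\mathcal A$. The maps
$$\psi_{\alpha\beta}=e^\alpha_{-b_{\alpha\beta}}\,\varphi_{\alpha\beta}$$
then satisfy both (3) and $\psi_{\alpha\beta}\psi_{\beta\gamma}=\psi_{\alpha\gamma}$.

The cocycles $\psi$ that differ from $\varphi$ by slides thus form a nonempty affine space. Extend $\sigma$ by $t\mapsto\bar t$. By Step 2, the rule $(\psi_{\alpha\beta})\mapsto(\sigma\psi_{\bar\alpha\bar\beta}\sigma)$ is a real-affine involution of this space. Replace $\psi$ by the midpoint of $\psi$ and its image, which is fixed.

Gluing by $\psi$ now gives, after the usual shrinking, a family of compact manifolds with $Z_0=Z$. The action and $\sigma$ extend to it.

**Step 4: divisors and functions.** In a polydisc, $S$ has local equations $B\in\mathcal A$. Off $L$, this follows by straightening $X$. At a point of $L$, average any local equation over $U(1)$. The average is a multiple of that equation with the same nonzero restriction to $L$, so it is again a local equation.

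Locally, then, $g=A/B^k$ with $A\in\mathcal A$. Put $S_t=\{\theta_\alpha B=0\}$ and $g_t=\theta_\alpha A/(\theta_\alpha B)^k$. In the remaining charts keep $S$ and $g$. These definitions agree on overlaps, by (3) and because slides preserve $S$ and $g$.

Property (i) holds by construction. Property (ii) follows from (2), with $L'_t=\{x_\alpha=y_\alpha=0\}$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 1

Let $d_j=0$, so that $2\le j\le n+1$, and put $L=L_j$. Choose a real analytic arc in $M$ that passes through $\pi(L)$ at $t=0$ and avoids the union of spheres $\pi(C)$ for $t\neq0$. Let $(L_t)$ be the complexification of the family of twistor lines over this arc. For real $t\ne0$, the sections $u,v$ of $F|_{L_t}=\mathcal O(2)$ have no common zero. Hence $\lambda$ is nonconstant on $L_t$.

By Lemma 4, we may apply Lemma 5 to $S=\{v=0\}$ and the functions $\lambda$ and $z_\pm/v^m$. Take $N$ with closure disjoint from $C_1$ and from the $L_i$ with $i\ne j$.

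Let $t\neq0$ be small and real. Then $Z_t$ is a twistor space over $M$, and $S_t\in|F|$ because $c_1$ is constant in the family. The section $v_t$ defining $S_t$ is invariant, since $S_t$ is real and invariant. We obtain further invariant sections
$$u_t=\lambda_tv_t,\qquad z_{\pm,t}=(z_\pm/v^m)_t\,v_t^m .$$

**Proof of (b).** By Lemma 5(i), in a product chart the ratios of the $m+3$ sections $u_t^iv_t^{m-i},z_{\pm,t}$ are the same functions as on $Z$. So these sections are independent, and the map $\Phi_t$ they define has image $\mathcal T$. By Lemma 3 and upper semicontinuity, they span $H^0(Z_t,mF)^{G_1}$. Likewise, $u_t,v_t$ span $H^0(Z_t,F)^{G_1}$ if $m\ge2$.

**Proof of (c).** Let $E$ be the exceptional divisor of the blow-up of $Z$ along $C_1$. Since the normal weights are $(1,1)$, $E$ parametrizes the orbits issuing from $C_1$, and these fill an open set. By Lemma 3, $\Phi$ therefore maps $E$ birationally to $\mathcal T$.

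Slides fix $C_1$ pointwise and act on its normal bundle by scalars. By Lemma 5(i), $Z_t$ thus contains the same curve $C_1$, with the same $E$, and $\Phi_t|_E=\Phi|_E$.

Let $\hat Z$ be a smooth modification of $Z_t$ on which $\Phi_t$ is holomorphic. The map $\hat Z\to\mathcal T$ has the meromorphic section $E$, so its general fibre is connected, by Stein factorization. This fibre is a smooth compact curve containing an orbit $\mathbf C^*$. Hence it is the closure of that orbit and is isomorphic to $\mathbf{CP}^1$.

The direct image of $K_{\hat Z}^{-1}$ is a coherent sheaf on the projective surface $\mathcal T$, so some twist of it is globally generated. Its sections embed the general fibre as a conic. This proves (c).

**Proof of (a).** We show that every holomorphic vector field $Y$ on $Z_t$ is a constant multiple of $X$.

*First, $Y$ commutes with $X$.* At a point of $C_1$, take coordinates $(w,x,y)$ with $X=x\partial_x+y\partial_y$. A vector field of negative weight has the form $A(w)\partial_x+B(w)\partial_y$ there, so it is determined by its normal component along $C_1$. By Lemma 4 and semicontinuity, $H^0(N_{C_1/Z_t})=0$. So there are no fields of negative weight. Applying $\sigma$, there are none of positive weight.

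*Second, $Y$ preserves the pencil $\langle u_t,v_t\rangle$.* We now know that $Y$ acts on $H^0(Z_t,F)^{G_1}$, and this space is the pencil when $m\ge2$.

If $m=1$, then $d_2=\dots=d_{n+1}=0$. As $n\ge3$, at least two lines $L_i$ with $i\ne j$ are components of the fixed set in $Z_t$, and $Y$ is tangent to them. Up to scale, $u_t-\lambda_iv_t$ is the only invariant section of $F$ vanishing on such an $L_i$. Indeed, by Lemma 5(i) this can be checked on $Z$, where $v,z_+,z_-$ restrict to nonzero sections on $L_i$ with distinct $G$-weights. So $Y$ preserves two members of the pencil, and hence the pencil.

*Third, $Y\lambda_t=0$.* Since $S_t$ is smooth, the pencil has finitely many singular members, and the flow of $Y$ preserves each of them. By Lemma 5(i), they include the $n+1\ge3$ members $u_t=\lambda_iv_t$ with $i\ne j$. So the flow acts trivially on the parameter line.

*Finally,* put $\omega=v_t\,du_t-u_t\,dv_t$. This is a section of $\Omega^1\otimes K^{-1}=\Lambda^2T Z_t$. On $Z$, neither $\omega$ nor $X$ vanishes along a surface. Such a surface would be $G$-invariant, hence a component of a member of the pencil, and these components are reduced and toric. By semicontinuity, the same holds on $Z_t$.

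Both $X$ and $Y$ annihilate $d\lambda_t$, so $X\wedge Y=c\,\omega$ for a meromorphic function $c$. This function has no poles and is therefore constant. Along $L'_t$ the field $X$ vanishes. But $\omega$ does not vanish identically there, because $\lambda_t$ is nonconstant on $L'_t$ by Lemma 5(ii). Hence $c=0$.

Thus $Y=hX$ with $h$ meromorphic. Again $h$ has no poles, so it is constant. ∎

### Proof of Theorem 2

Insert the vector $\rho_1+\rho_2$ between $\rho_1$ and $\rho_2$, and insert any number between $\lambda_1$ and $\lambda_2$. This gives Joyce data on $(n+1)\mathbf{CP}^2$. The new parameter has $d=0$, and every old parameter keeps its $d_j$. So $m$ and $\mathcal T$ are unchanged. Do this $n'-n$ times and apply Theorem 1. ∎

**Remark on the complete linear system.** The statement of [H1, Theorem 4.3] writes $|mF|$, while its proof uses $|mF|^{G_1}$. The latter reading is necessary in general. For example, take $(k_2,k_3,k_4)=(1,2,1)$ and $n'=3$, so that $m=2$. Riemann–Roch gives $h^0(F)\ge4$, and hence $h^0(2F)\ge7>m+3$.

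For $n'>n+m$ the two systems do coincide on our spaces. Put $e=-(l+1)$, with $l$ as in the proof of Lemma 4. Initially $e\ge0$, and each insertion raises $e$ by one, so $e>m$. A nonzero section of $mF$ of weight $a$ vanishes to order exactly $m+a$ along $C_1$. Its leading term is a nonzero section of $F^m\otimes\operatorname{Sym}^{m+a}N_{C_1}^*$, which is an iterated extension of line bundles of degree $m+ae$. This excludes $a<0$, and $\sigma$ then excludes $a>0$.
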